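\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rd}{R_{\rm det}}
\newcommand{\Rr}{R_{\rm rand}}
\newcommand{\TV}{{\rm TV}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\allowdisplaybreaks

\title{Sharp Minimax Estimation with Quantized\\ Side Information on the Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A few bits of side information can greatly reduce the error of a statistical estimate. We determine the minimax risk of estimating a $d$-dimensional parameter from $n$ samples when a helper who knows the parameter sends one of $k$ messages. Under a bi-Lipschitz condition on the model, the risk has order $k^{-2/d}\min\{1,(\log k)/n\}$ for all $n\ge1$ and $k\ge2$. For $d=1$, this closes the gap between the lower bound $1/(nk^2)$ and the upper bound $\log(nk^2)/(nk^2)$ of Wetterwald, Shayevitz and Wigger. For regular models and $1\ll\log k\ll n$, we also identify the exact constant in every dimension. It is determined by the determinant of the Fisher information and the optimal densities of sphere packing and sphere covering. When the two parties share a dither, Zador's quantization constant takes the place of the covering constant. In the Gaussian sequence model, we further characterize the risk up to universal constants for every compact convex parameter set, every noise level and every $k$.
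\end{abstract}

\section{Introduction}

Estimation under communication constraints is a central topic in statistics and information theory. In the usual formulation the samples are remote and must be compressed \cite{ahlswede,zhang}. In the reverse situation the samples are local, while a remote party knows the parameter itself and can describe it only coarsely. For example, a server may hold a model and send a short message about it to a device that collects its own data. The message should then carry what the data cannot reveal, although its sender never sees the data. This leads to the following question:
\[
\textit{How much does a $k$-valued description of the parameter reduce the minimax risk?}
\]

We study the formulation of Wetterwald, Shayevitz and Wigger \cite{wsw}, allowing vector parameters. A statistician observes $X^n=(X_1,\dots,X_n)$ drawn i.i.d.\ from $P_\theta$, where $\theta\in\Theta\subset\R^d$. A helper who knows $\theta$ sends a message $g(\theta)\in\{1,\dots,k\}$, and the statistician outputs $\phi(g(\theta),X^n)$. The minimax risk over such \emph{deterministic schemes} is
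\begin{align}\label{eq:risk}
\Rd=\inf_{g,\phi}\,\sup_{\theta\in\Theta}\,\E_\theta\|\phi(g(\theta),X^n)-\theta\|^2 .
\end{align}
We write $\Rr$ for the same quantity when $g$ and $\phi$ may also depend on a shared random variable independent of the data, such as a dither. Clearly $\Rr\le\Rd$.

The closest earlier result is that of \cite{wsw}. For $d=1$, a finite alphabet and a bi-Lipschitz family, it states that
\begin{align}\label{eq:wsw}
\frac{1}{nk^2}\lesssim \Rd\lesssim\frac{\log(nk^2)}{nk^2}
\end{align}
when $n$ is large and $k$ exceeds a constant. For the Bernoulli family, their upper bound improves to $321\log(k^2)/(n(k/2-1)^2)$. Their helper quantizes $\theta$ uniformly and sends the index modulo $k$, and they read their simulations as pointing toward the lower bound in \eqref{eq:wsw}. Reusing messages in this way is the binning idea of Wyner and Ziv \cite{wz}. It has been developed through nested lattices \cite{zse,servetto,liu,ling} and modulo quantizers \cite{mayekar}. For nested lattices of fixed dimension, the gap to the Wyner--Ziv limit is known to grow with the rate \cite{liu}. An analysis of particular codes, however, does not bound the infimum in \eqref{eq:risk} from below.

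We show that neither side of \eqref{eq:wsw} is tight in general: every scheme pays a factor $\log k$, and no factor $\log n$ is needed. In any fixed dimension, both $\Rd$ and $\Rr$ have order $k^{-2/d}\min\{1,(\log k)/n\}$. For a regular model with Fisher information $I(\theta)$ and $1\ll\log k\ll n$, we obtain the exact asymptotics
\begin{align}\label{eq:intro}
\Rd=(1+o(1))\,\frac4d\Big(\frac{\vartheta_d}{\delta_d}\Big)^{2/d}\,
\frac{\log k}{n\,k^{2/d}\,\min_{\theta}(\det I(\theta))^{1/d}},
\end{align}
where $\vartheta_d$ and $\delta_d$ are the optimal densities of covering and packing $\R^d$ by equal balls. A similar formula holds for $\Rr$. The converse assumes no lattice structure, since the packing and the covering are both extracted from an arbitrary scheme. Finally, we treat high and infinite dimension in the Gaussian sequence model. There we extend the local entropy characterization of the minimax rate \cite{lecam,neykov} from $k=1$ to all $k$.

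\medskip\noindent
\textbf{Notation.} Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $v_d$ is the volume of the unit ball in $\R^d$. A set is $\varepsilon$-separated if its distinct points are at distance at least $\varepsilon$. The distributions $P_\theta$ have densities $p_\theta$ with respect to a common measure. We put
\[
\TV(\theta,\theta')=\tfrac12\|p_\theta-p_{\theta'}\|_{L^1},\qquad H(\theta,\theta')=\|\sqrt{p_\theta}-\sqrt{p_{\theta'}}\|_{L^2}.
\]
All schemes are measurable, and $\mathcal R(\theta)$ denotes the risk at $\theta$ of a given deterministic scheme. The symbols $\lesssim,\gtrsim,\asymp$ hide constants that may depend on the model but not on $n$, $k$ or the noise level.

\medskip\noindent
\textbf{Overview.} Section \ref{sec:main} describes the estimation procedure, states the main results and outlines the construction behind \eqref{eq:intro}. Section \ref{sec:lower} gives the matching lower bound in a local form. Section \ref{sec:conclusion} lists the remaining questions. Full proofs and supporting lemmas are in the appendices.

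\section{Main Results}\label{sec:main}

Our schemes use a finite set of \emph{codewords} in $\Theta$, each carrying one of $k$ \emph{colors}. The helper sends the color of a codeword close to $\theta$. The statistician then identifies this codeword among those of the same color. In the i.i.d.\ model we do so by pairwise tests, combined by Birg\'e's selection rule \cite{birge06}; see Algorithm \ref{alg}. For each pair of distinct codewords, a test declares that at least one of them \emph{beats} the other.

\begin{algorithm}[ht]
\caption{Estimation from a Colored Codebook}\label{alg}
\begin{algorithmic}[1]
\Require A colored codebook in $\Theta$ and a test for each pair of codewords
\State \textbf{Step 1: Helper}
\State Quantize $\theta$ to a nearby codeword $x$ and send the color of $x$
\State \textbf{Step 2: Statistician}
\State Let $\mathcal Y$ be the set of codewords of that color, and test all pairs in $\mathcal Y$ on $X^n$
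\State For $y\in\mathcal Y$, let $T(y)=\max\{\|y-z\|:z\in\mathcal Y\text{ beats }y\}$, with $\max\emptyset=0$
\Ensure A minimizer $\hat\theta$ of $T$ over $\mathcal Y$
\end{algorithmic}
\end{algorithm}

\begin{rem}\label{rem:tradeoff}
The main design parameter is the distance $D$ between codewords of equal color. With $k$ colors the squared quantization error is of order $D^2k^{-2/d}$, which favors small $D$. A wrong identification costs $D^2$, so its probability should be at most about $k^{-2/d}$. This calls for $nD^2\gtrsim\log k$. Our lower bounds show that no scheme escapes this trade-off.
\end{rem}

\subsection{Minimax Rate}

\begin{assumption}\label{ass:lip}
The set $\Theta\subset\R^d$ is bounded. For some $0<a\le b$ and all $\theta,\theta'\in\Theta$,
\[
a\|\theta-\theta'\|\le\TV(\theta,\theta')\le b\|\theta-\theta'\|.
\]
Moreover, $H(\theta,\theta')\le b\|\theta-\theta'\|$ on some cube $\Theta_0\subset\Theta$ of positive side length.
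\end{assumption}

\begin{theorem}[Minimax rate]\label{thm:rate}
Under Assumption \ref{ass:lip}, for all $n\ge1$ and $k\ge2$,
\[
\Rr\asymp\Rd\asymp k^{-2/d}\min\Big\{1,\frac{\log k}{n}\Big\}.
\]
\end{theorem}

The proof is in Appendix \ref{app:rate}. In particular, the samples stop improving the rate once $\log k\gtrsim n$.

\begin{rem}
Theorem \ref{thm:rate} covers every model for which \eqref{eq:wsw} was proved. In \cite{wsw}, $\Theta$ is a bounded interval, the two $\TV$ inequalities are assumed locally, and all probabilities are at least some $p_0>0$ on a subinterval. On a bounded interval the local inequalities imply the global ones, with other constants. On the subinterval we have $H^2\le\TV^2/p_0$.
\end{rem}

\subsection{Sharp Constants}

\begin{assumption}\label{ass:reg}
The set $\Theta\subset\R^d$ is compact and convex with nonempty interior. The map $\theta\mapsto\sqrt{p_\theta}$ is injective and continuously differentiable from $\Theta$ into $L^2$. The Fisher information $I(\theta)=4\int\nabla\sqrt{p_\theta}\,(\nabla\sqrt{p_\theta})^T$ is positive definite on $\Theta$.
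\end{assumption}

We use the packing constant $\nu_d=2^d\delta_d/v_d$, the covering constant $\alpha_d=(\vartheta_d/v_d)^{2/d}$, and Zador's constant $\beta_d$ for mean squared quantization of the unit cube \cite{zador}. Their defining properties are recalled in Lemma \ref{lem:geom}. Set
\[
\kappa_d^{\rm det}=\frac{16\,\alpha_d}{d\,\nu_d^{2/d}}=\frac4d\Big(\frac{\vartheta_d}{\delta_d}\Big)^{2/d},\qquad
\kappa_d^{\rm rand}=\frac{16\,\beta_d}{d\,\nu_d^{2/d}},\qquad
\psi_{n,k}=\frac{\log k}{n\,k^{2/d}}.
\]

\begin{theorem}[Sharp constants]\label{thm:sharp}
Let Assumption \ref{ass:reg} hold and put $J=\min_{\theta\in\Theta}(\det I(\theta))^{1/d}$. If $k\to\infty$ and $(\log k)/n\to0$, then
\[
\Rd=(1+o(1))\frac{\kappa_d^{\rm det}}{J}\,\psi_{n,k},\qquad
\Rr=(1+o(1))\frac{\kappa_d^{\rm rand}}{J}\,\psi_{n,k}.
\]
\end{theorem}

No other relation between $n$ and $k$ is required, so $k$ may grow arbitrarily slowly. For $d=1$ the two constants are $4$ and $4/3$. For $d=2$ the hexagonal lattice solves all three geometric problems \cite{cs}, and the constants are $8/3$ and $10/9$. The basic example of \cite{wsw} follows, although its Fisher information is unbounded. Both proofs are in Appendix \ref{app:sharp}.

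\begin{corollary}[Bias of a coin]\label{cor:coin}
Let $P_\theta={\rm Bernoulli}(\theta)$ and $\Theta=[0,1]$. If $k\to\infty$ and $(\log k)/n\to0$, then
\[
\Rd=(1+o(1))\frac{\log k}{nk^2},\qquad \Rr=(1+o(1))\frac{\log k}{3nk^2}.
\]
\end{corollary}

\begin{rem}
Without a helper, the local asymptotic risk is ${\rm tr}(I(\theta)^{-1})/n$, which depends on the arithmetic mean of the eigenvalues of $I(\theta)^{-1}$. With a helper, their geometric mean appears instead. The helper can spend more of its resolution on the directions in which the data are less informative.
\end{rem}

\subsection{Dimension-Free Guarantees}

The preceding results fix $d$. To see the role of the dimension, consider the Gaussian sequence model
\begin{align}\label{eq:gsm}
Y=\theta+\sigma\xi,\qquad\theta\in\Theta\subset\ell^2,
\end{align}
where $\xi$ has i.i.d.\ $N(0,1)$ entries. Define $\Rd$ and $\Rr$ as before, with $Y$ in place of $X^n$. Let $M(r,\varepsilon)$ be the largest size of a subset of $\Theta$ whose distinct points have distances in $[\varepsilon,r]$. Call $\varepsilon>0$ \emph{critical} if, for some $r\ge\varepsilon$,
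\begin{align}\label{eq:critical}
M(r,\varepsilon)\ge2k\qquad\text{and}\qquad
\frac{r^2}{\sigma^2}\le\log\frac{M(r,\varepsilon)}{k}+\log\frac{r^2}{\varepsilon^2}.
\end{align}
Let $\varepsilon_*$ be the supremum of the critical values, with $\sup\emptyset=0$.

\begin{theorem}[Convex parameter sets]\label{thm:convex}
There are universal constants $c,C>0$ such that, for every nonempty compact convex $\Theta\subset\ell^2$, every $\sigma>0$ and every $k\ge1$,
\[
c\,\varepsilon_*^2\le\Rr\le\Rd\le C\varepsilon_*^2.
\]
\end{theorem}

For $k=1$, Neykov \cite{neykov} characterized the rate over convex sets using packings with a fixed ratio $r/\varepsilon$. With a helper, the accuracy $\varepsilon$ can be far below the scale $r$ that the data resolve. Both scales are then needed, and the last term of \eqref{eq:critical} accounts for rare errors of size $r$.

\begin{corollary}[Euclidean balls]\label{cor:ball}
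If $\Theta$ is a $d$-dimensional Euclidean ball of radius $L$ in \eqref{eq:gsm}, then, with universal constants,
\[
\Rr\asymp\Rd\asymp k^{-2/d}\min\Big\{L^2,\ \sigma^2\Big(d+\frac{\log k}{d}\Big)\Big\}.
\]
\end{corollary}

Thus the logarithmic loss appears only when the message is longer than about $d^2$ bits. Theorem \ref{thm:convex} and Corollary \ref{cor:ball} are proved in Appendix \ref{app:convex}.

\subsection{Technical Overview (Theorem \ref{thm:sharp})}

We outline the upper bound here and the lower bound in Section \ref{sec:lower}.

{\bf (A) Choosing the separation.} Two parameters at distance $D$ in the Fisher metric can be distinguished with error probability $\exp(-(1+o(1))nD^2/8)$. The true parameter is not a codeword, so we use robust Hellinger tests, which keep this exponent (Lemma \ref{lem:test}). Following Remark \ref{rem:tradeoff}, we take $D^2$ slightly above $16\log k/(dn)$.

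{\bf (B) Making each color a dense packing.} Each color class should be a nearly optimal $D$-separated set in the Fisher metric. Since this metric varies with $\theta$, we cut $\Theta$ into blocks and use a different packing in each, leaving empty margins between blocks. A worst-case bound cannot tolerate a region that is short of colors. We therefore use all shifts of the block partition, as in the shifting technique of \cite{hm}, together with all cyclic shifts of the packings. Every location then receives nearly its full share of colors.

{\bf (C) Making the union a good quantizer.} The colors available in a cube of side much smaller than $D$ may be placed anywhere in that cube with little effect on the separation. We place them at the points of an optimal covering. In the randomized case we use an optimal mean squared quantizer and add a uniform dither, which makes its average error available at every $\theta$, as in \cite{ziv}. The packing and the quantizer can thus be optimized separately, and they need not be nested.

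\section{Minimax Lower Bound}\label{sec:lower}

The lower bounds in Theorem \ref{thm:sharp} already hold on a shrinking neighborhood of each interior point.

\begin{theorem}[Local lower bound]\label{thm:lower}
Let Assumption \ref{ass:reg} hold. Fix an interior point $\theta_0$ of $\Theta$ and $\eta>0$, and put $J_0=(\det I(\theta_0))^{1/d}$. There is $t_0>0$ with the following property. Let $Q$ be the cube of side $t_0\sqrt{(\log k)/n}$ centered at $\theta_0$. If $k$ and $n/\log k$ are large enough, then every deterministic scheme satisfies
\[
\sup_{\theta\in Q}\mathcal R(\theta)\ge(1-\eta)\frac{\kappa_d^{\rm det}}{J_0}\psi_{n,k},\qquad
\frac{1}{\vol(Q)}\int_Q\mathcal R(\theta)\,d\theta\ge(1-\eta)\frac{\kappa_d^{\rm rand}}{J_0}\psi_{n,k}.
\]
\end{theorem}

\begin{rem}
The second inequality is also a converse for fixed-rate Wyner--Ziv quantization. Let the source $\theta$ be uniform on $[0,1]^d$, and let the decoder observe $\theta+N(0,n^{-1}I_d)$. By translation invariance, the inequality applies to every cube of a tiling. Together with Theorem \ref{thm:sharp}, it shows that the least mean distortion with $k$ indices is $(\kappa_d^{\rm rand}+o(1))\psi_{n,k}$ when $1\ll\log k\ll n$. In this model, a gap that grows with the rate, like the one found for nested lattices in \cite{liu}, is therefore shared by all codes of fixed dimension.
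\end{rem}

\begin{proof}[Overview of the Proof for Theorem \ref{thm:lower}]
The converse in \cite{wsw} applies Le Cam's method to one pair of parameters with the same message, in a window of width $n^{-1/2}$. We apply it to all such pairs in the larger cube $Q$, with the exact moderate deviation exponent. If the risk is $O(\psi_{n,k})$, each pair is either within $O(\sqrt{\psi_{n,k}})$ or at Fisher distance at least $(1-o(1))\sqrt{16\log k/(dn)}$. Each message therefore occupies tiny clusters, and the packing density bounds their number.

Within a cluster the data carry almost no information. We can replace the estimator there by a single point, at negligible cost in risk. These points, taken over all messages, form an ordinary quantizer of $Q$. The covering bound and Zador's bound then give the two inequalities. Appendix \ref{app:lower} has the details.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

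We have determined the minimax rate of estimation with a $k$-valued description of the parameter, and its exact constant in regular models when $1\ll\log k\ll n$. The factor $\log k$ is forced by rare confusions between parameters that share a message. For convex sets in Gaussian noise, a two-scale entropy condition gives the rate with universal constants. Our results do not give the exact constant when $k$ is fixed or when $\log k$ is proportional to $n$. Also, the scheme behind Theorem \ref{thm:convex} searches a net of $\Theta$, and it would be useful to know which convex sets admit an efficient version.

\begin{thebibliography}{99}
\bibitem{ahlswede} R. Ahlswede and M. V. Burnashev. On minimax estimation in the presence of side information about remote data. \emph{Ann. Statist.}, 18, 1990.
\bibitem{birge06} L. Birg\'e. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 42, 2006.
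\bibitem{birge13} L. Birg\'e. Robust tests for model selection. \emph{IMS Collections}, 9, 2013.
\bibitem{cs} J. H. Conway and N. J. A. Sloane. \emph{Sphere Packings, Lattices and Groups}. Springer, 3rd edition, 1999.
\bibitem{dl} L. Devroye and G. Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.
\bibitem{gl} S. Graf and H. Luschgy. \emph{Foundations of Quantization for Probability Distributions}. Springer, 2000.
\bibitem{hm} D. S. Hochbaum and W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{J. ACM}, 32, 1985.
\bibitem{lecam} L. Le Cam. Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.}, 1, 1973.
\bibitem{ling} C. Ling, S. Gao and J.-C. Belfiore. Wyner--Ziv coding based on multidimensional nested lattices. arXiv:1111.1347, 2011.
\bibitem{liu} Z. Liu, S. Cheng, A. D. Liveris and Z. Xiong. Slepian--Wolf coded nested lattice quantization for Wyner--Ziv coding: high-rate performance analysis and code design. \emph{IEEE Trans. Inform. Theory}, 52, 2006.
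\bibitem{lovasz} L. Lov\'asz. On decomposition of graphs. \emph{Studia Sci. Math. Hungar.}, 1, 1966.
\bibitem{mayekar} P. Mayekar, S. Jha, A. T. Suresh and H. Tyagi. Wyner--Ziv estimators for distributed mean estimation with side information and optimization. arXiv:2011.12160, 2020.
\bibitem{neykov} M. Neykov. On the minimax rate of the Gaussian sequence model under bounded convex constraints. arXiv:2201.07329, 2022.
\bibitem{rogers} C. A. Rogers. \emph{Packing and Covering}. Cambridge University Press, 1964.
\bibitem{servetto} S. D. Servetto. Lattice quantization with side information: codes, asymptotics, and applications in sensor networks. arXiv:cs/0611002, 2006.
\bibitem{tsybakov} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{wsw} M. Wetterwald, O. Shayevitz and M. Wigger. Estimation with quantized parameter side-information. arXiv:2610.11960, 2026.
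\bibitem{wz} A. D. Wyner and J. Ziv. The rate-distortion function for source coding with side information at the decoder. \emph{IEEE Trans. Inform. Theory}, 22, 1976.
\bibitem{zador} P. L. Zador. Asymptotic quantization error of continuous signals and the quantization dimension. \emph{IEEE Trans. Inform. Theory}, 28, 1982.
\bibitem{zse} R. Zamir, S. Shamai and U. Erez. Nested linear/lattice codes for structured multiterminal binning. \emph{IEEE Trans. Inform. Theory}, 48, 2002.
\bibitem{zhang} Y. Zhang, J. Duchi, M. I. Jordan and M. J. Wainwright. Information-theoretic lower bounds for distributed statistical estimation with communication constraints. \emph{NeurIPS}, 2013.
\bibitem{ziv} J. Ziv. On universal quantization. \emph{IEEE Trans. Inform. Theory}, 31, 1985.
\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:rate} (Minimax Rate)}\label{app:rate}

Throughout the appendices, $A(\theta,\theta')$ denotes one minus the total variation distance between the laws of the entire data under $\theta$ and $\theta'$. We use the standard inequalities \cite[Section 2.4]{tsybakov}
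\begin{align}\label{eq:standard}
1-A(\theta,\theta')\le\sqrt n\,H(\theta,\theta'),\qquad
A(\theta,\theta')\ge\tfrac12\big(1-\tfrac12H^2(\theta,\theta')\big)^{2n}.
\end{align}
The last expression is at least $\frac12e^{-2nH^2}$ when $H\le1$. In model \eqref{eq:gsm}, the corresponding bound is $A(\theta,\theta')\ge\frac12\exp(-\|\theta-\theta'\|^2/(4\sigma^2))$.

\subsubsection*{Step 1. Lower Bound}
Let $r^2=\min\{1,(\log k)/n\}$, and let $c>0$ be smaller than both $1/(bd)$ and the side of $\Theta_0$. Put $q=\lceil(2k)^{1/d}\rceil\le4k^{1/d}$. Take a cubic grid $F\subset\Theta_0$ with $q^d\ge2k$ points and spacing $cr/q$. Two distinct points of $F$ are at a distance $s\in[cr/q,\,c\sqrt d\,r]$, and their Hellinger distance is at most $bs\le1$. By \eqref{eq:standard},
\[
s^2A(\theta,\theta')\ge\tfrac12s^2\exp(-2nb^2s^2).
\]
The right side is unimodal in $s$, so its minimum over the interval is at an endpoint. At the left endpoint, $2nb^2s^2\le2(\log k)/(d^2k^{2/d})\le1$. At the right endpoint, $2nb^2s^2\le(2/d)\log k$. In both cases the value is $\gtrsim r^2k^{-2/d}$. Lemma \ref{lem:two}(ii) gives $\Rr\gtrsim r^2k^{-2/d}$.

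\subsubsection*{Step 2. Upper Bound}
Uniform quantization without the data gives $\Rd\lesssim k^{-2/d}$. For the other bound we use the cyclic coloring of \cite{wsw} in each coordinate. Put
\[
q=\lfloor k^{1/d}\rfloor\ge k^{1/d}/2,\qquad D^2=\frac{32\log k}{na^2},\qquad\varepsilon=D/q.
\]
For each $j\in\Z^d$ such that the cube $\varepsilon(j+[0,1)^d)$ meets $\Theta$, choose a codeword in the intersection and color it by $j\bmod q$. The helper uses the codeword $x$ of the cube containing $\theta$, so $\|x-\theta\|\le\sqrt d\,\varepsilon$.

We use Scheff\'e tests \cite{dl}. For each pair $\{x,y\}$, fix an event $E$ with $|P_x(E)-P_y(E)|=\TV(x,y)$. Say that $y$ beats $x$ if the empirical frequency of $E$ is at least as close to $P_y(E)$ as to $P_x(E)$.

Let $K=4\sqrt d\,b/a$, and consider a codeword $y$ of the same color as $x$ with $\|x-y\|\ge K\varepsilon$. Then $\TV(\theta,x)\le\TV(x,y)/4$. Hence $y$ beats $x$ only if the frequency deviates from its mean by at least $\TV(x,y)/4$. By Hoeffding's inequality, this has probability at most $\exp(-na^2\|x-y\|^2/8)$.

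The cube indices of $x$ and $y$ differ by $qz$ for a nonzero $z\in\Z^d$, which determines $y$. The quantity $D\|z\|$ is within $\sqrt d\,\varepsilon\le\|x-y\|/4$ of $\|x-y\|$. Thus $\frac12D^2\|z\|^2\le\|x-y\|^2\le2D^2\|z\|^2$, and Lemma \ref{lem:tour} gives
\[
\E_\theta\|\hat\theta-x\|^2\le K^2\varepsilon^2+2D^2\sum_{z\ne0}\|z\|^2k^{-2\|z\|^2}\lesssim\varepsilon^2+D^2k^{-2}\lesssim\psi_{n,k}.
\]
Since also $\|x-\theta\|^2\lesssim\psi_{n,k}$, the proof is complete.\qed

\section{Proof of Theorem \ref{thm:sharp} (Sharp Constants)}\label{app:sharp}

Write $\|u\|_\theta=\|I(\theta)^{1/2}u\|$. Integrating the derivative of $\sqrt{p_\theta}$ along segments shows that
\begin{align}\label{eq:local}
H(\theta,\theta')=\big(\tfrac12+o(1)\big)\|\theta-\theta'\|_{\theta''}
\end{align}
uniformly as the diameter of $\{\theta,\theta',\theta''\}\subset\Theta$ tends to zero. With compactness and injectivity, this gives constants $a,b,\Lambda>0$ such that, on $\Theta$,
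\begin{align}\label{eq:global}
a\|\theta-\theta'\|\le H(\theta,\theta')\le b\|\theta-\theta'\|,\qquad\|u\|_\theta\le\Lambda\|u\|.
\end{align}

The lower bounds follow from Theorem \ref{thm:lower}, because $J_0$ can be arbitrarily close to $J$. For $\Rr$, bound the supremum by the average over $Q$ and condition on the shared random variable.

For the upper bounds, fix $\eta\in(0,1/20)$. Choose $\gamma>0$, then an integer $m$, and then an integer $B>m$, such that
\begin{align}\label{eq:choices}
7\sqrt d\,\Lambda\gamma\le\eta,\qquad a\gamma(m-6\sqrt d)\ge1,\qquad
\frac{(1-m/B)^{2d}}{(1+2\eta)^d}>\frac1{(1+3\eta)^d}.
\end{align}
These numbers do not depend on $n$ or $k$. Put
\[
D^2=\frac{16\log k}{(1-10\eta)\,dn},\qquad w=\gamma D,\qquad
N=\Big\lceil\frac{k\,\nu_dJ^{d/2}\gamma^d}{(1+3\eta)^d}\Big\rceil.
\]
Note that $D\to0$ and $nD^2\to\infty$. Everything below is stated for $k$ and $n/\log k$ large enough.

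\subsubsection*{Step 1. Distributing the Colors}
For $j\in\Z^d$, let $\Theta_j=\{\theta\in\Theta:\|\theta-wj\|\le3\sqrt d\,w\}$. Call $j$ \emph{active} if $\Theta_j\ne\emptyset$. We give each active $j$ a list of at least $N$ colors, such that
\begin{align}\label{eq:sep}
H(x,y)\ge D/2\quad\text{whenever $x\in\Theta_j$, $y\in\Theta_{j'}$, $j\ne j'$ and the two lists intersect.}
\end{align}

Let $G=\{0,\dots,B-1\}^d$ and $G_0=\{0,\dots,B-m-1\}^d$. Each $s\in G$ defines a partition of $\Z^d$ into \emph{blocks} $s+Bz+G$, $z\in\Z^d$. The \emph{core} of such a block is $s+Bz+G_0$. For every block $V$ containing an active index $j$, fix one such $j$ and a point $\theta_V\in\Theta_j$.

By Lemma \ref{lem:geom}(i) and a linear change of variables, the cube $[0,\gamma(B-m))^d$ contains at least
\[
P:=\nu_dJ^{d/2}\Big(\frac{\gamma(B-m)}{1+2\eta}\Big)^d
\]
points that are $(1+2\eta)$-separated in $\|\cdot\|_{\theta_V}$. Map each such point $u$ to $\lfloor u/\gamma\rfloor$, coordinatewise. By \eqref{eq:choices} this map is injective. Its image $\mathcal P_V\subset G_0$ has at least $P$ elements and satisfies
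\begin{align}\label{eq:pattern}
\gamma\|i-i'\|_{\theta_V}\ge1+2\eta-\sqrt d\,\Lambda\gamma\qquad\text{for distinct }i,i'\in\mathcal P_V.
\end{align}

Reserve $\lfloor k/B^{2d}\rfloor$ colors for each pair $(s,s')\in G^2$. An active index $j$ receives the colors of $(s,s')$ if both of the following hold:
\begin{itemize}
\item $j$ lies in the core of its block $V$ in the partition defined by $s$;
\item $j\in s'+\mathcal P_V+B\Z^d$.
\end{itemize}
Exactly $(B-m)^d$ values of $s$ meet the first condition. For each of them, $|\mathcal P_V|\ge P$ values of $s'$ meet the second. So the list of $j$ has at least $\lfloor k/B^{2d}\rfloor(B-m)^dP$ colors. This is at least $N$ by the strict inequality in \eqref{eq:choices}.

To check \eqref{eq:sep}, suppose that $j\ne j'$ both receive the colors of $(s,s')$. If $\|j-j'\|\ge m$, then \eqref{eq:global} and \eqref{eq:choices} give $H(x,y)\ge aw(m-6\sqrt d)\ge D$.

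Otherwise $j$ and $j'$ lie in the same block $V$, since different cores are more than $m$ apart. Then $j-j'=i-i'+Bz$ with $i,i'\in\mathcal P_V$ and $z\in\Z^d$. As $\mathcal P_V\subset G_0$ and $\|j-j'\|<m$, we must have $z=0$. By \eqref{eq:pattern},
\[
\|x-y\|_{\theta_V}\ge w\|i-i'\|_{\theta_V}-6\sqrt d\,\Lambda w\ge(1+2\eta-7\sqrt d\,\Lambda\gamma)D\ge(1+\eta)D.
\]
The points $x,y,\theta_V$ are within $O(D)$ of one another, so \eqref{eq:local} yields \eqref{eq:sep}.

\subsubsection*{Step 2. Placing the Codewords}
In the deterministic case, put $U=0$ and $\chi=\alpha_d$. In the randomized case, let the shared variable $U$ be uniform on $[0,1]^d$ and put $\chi=\beta_d$. Let $S=\{u_1,u_2,\dots\}\subset[0,1]^d$ be the union of two sets. The first is an optimal set of at most $\lfloor(1-\eta)N\rfloor$ points for the corresponding problem in Lemma \ref{lem:geom}(ii). The second is a regular grid of $\lfloor(\eta N)^{1/d}\rfloor^d$ points. Thus $|S|\le N$.

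Consider the points $c_{j,i}=w(j+u_i+U)$, and keep those within distance $\sqrt d\,w$ of $\Theta$. For each kept point, its Euclidean projection $x_{j,i}$ onto $\Theta$ is a codeword. It lies in $\Theta_j$, so $j$ is active, and we give $x_{j,i}$ the $i$-th color in the list of $j$. Codewords of equal color have different indices $j$, so they satisfy \eqref{eq:sep}.

The helper finds the point $c_{j,i}$ nearest to $\theta$ and uses $x=x_{j,i}$. Because $S$ contains the grid, this point is kept. Since $\Theta$ is convex, for every value of $U$,
\begin{align}\label{eq:radius}
\|x-\theta\|\le\|c_{j,i}-\theta\|\le C_\eta Dk^{-1/d},
\end{align}
where $C_\eta$ does not depend on $n$ or $k$. More precisely, $\|x-\theta\|\le w\dist(f,S)$, where $f$ is the coordinatewise fractional part of $\theta/w-U$. In the randomized case $f$ is uniform on the unit cube. In both cases Lemma \ref{lem:geom}(ii) gives, uniformly in $\theta$,
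\begin{align}\label{eq:quant}
\E\|x-\theta\|^2\le(\chi+o(1))\,w^2\big((1-\eta)N\big)^{-2/d}
\le(1+O(\eta))\frac{16\chi}{d\,\nu_d^{2/d}J}\,\psi_{n,k}.
\end{align}

\subsubsection*{Step 3. Identifying the Codeword}
Condition on $U$ and run Algorithm \ref{alg} with the tests of Lemma \ref{lem:test}. Let $y\ne x$ have the color of $x$. By \eqref{eq:global}, \eqref{eq:sep} and \eqref{eq:radius}, we have $H(\theta,x)\le\eta H(x,y)$. Therefore
\begin{align*}
\mathbb P_\theta(y\text{ beats }x)
&\le\exp\big(-(1-8\eta)nH^2(x,y)/2\big)\\
&\le\exp\big(-(1-9\eta)nD^2/8\big)\exp\big(-\eta na^2\|x-y\|^2/2\big)
&&\blacktriangleright\text{ by \eqref{eq:sep} and \eqref{eq:global}}\\
&\le k^{-2(1+\eta)/d}\exp\big(-\|x-y\|^2/D^2\big).
&&\blacktriangleright\text{ since }nD^2\to\infty
\end{align*}
The codewords of one color are $D/(2b)$-separated. Hence $\sum_y\|x-y\|^2e^{-\|x-y\|^2/D^2}\lesssim D^2$, and Lemma \ref{lem:tour} gives
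\[
\E_\theta\|\hat\theta-x\|^2\lesssim D^2k^{-2(1+\eta)/d}=o(\psi_{n,k})
\]
uniformly in $\theta$ and $U$. Combine this with \eqref{eq:quant} by Minkowski's inequality, and let $\eta\to0$.\qed

\begin{proof}[Proof of Corollary \ref{cor:coin}]
For the lower bounds, apply Theorem \ref{thm:sharp} on $[1/4,3/4]$, where $J=4$. For the upper bounds, let the statistician flip each sample independently with a small probability $\eta$. The family ${\rm Bernoulli}(\eta+(1-2\eta)\theta)$ satisfies Assumption \ref{ass:reg} on $[0,1]$, with $J=4(1-2\eta)^2$. Averaging the estimate over the flips removes this randomization without increasing the risk. Now let $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:convex} (Convex Parameter Sets)}\label{app:convex}

\subsubsection*{Step 1. Lower Bound}
Let $\varepsilon$ and $r$ satisfy \eqref{eq:critical}. Take $F\subset\Theta$ with $M=M(r,\varepsilon)$ points and distances in $[\varepsilon,r]$. At least one of the following cases occurs.

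\emph{Case 1: $r^2/\sigma^2\le2\log(M/k)$.} Shrink $F$ by a factor $2$ about one of its points $\theta_0$. The resulting set $F'$ lies in $\Theta$ and has distances in $[\varepsilon/2,r/2]$. Fix a deterministic scheme, and for $\theta\in F'$ define
\[
E_\theta=\{\|\phi(g(\theta),Y)-\theta\|<\varepsilon/4\}.
\]
Events belonging to the same message are disjoint, so $\sum_{\theta\in F'}\mathbb P_{\theta_0}(E_\theta)\le k$. The likelihood ratio of $\theta$ to $\theta_0$ has second moment $\exp(\|\theta-\theta_0\|^2/\sigma^2)$ under $\theta_0$. Two applications of the Cauchy--Schwarz inequality give
\[
\frac1M\sum_{\theta\in F'}\mathbb P_\theta(E_\theta)\le\frac{e^{r^2/(8\sigma^2)}}{M}\sum_{\theta\in F'}\sqrt{\mathbb P_{\theta_0}(E_\theta)}
\le\Big(\frac Mk\Big)^{1/4}\Big(\frac kM\Big)^{1/2}\le2^{-1/4}.
\]
So the average risk over $F'$ is at least $(1-2^{-1/4})\varepsilon^2/16$. Averaging over the shared variable gives the same bound for $\Rr$.

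\emph{Case 2: $r^2/\sigma^2\le2\log(r^2/\varepsilon^2)$.} The function $f(s)=s^2e^{-s^2/(4\sigma^2)}$ is unimodal, and $f(r)\ge r\varepsilon\ge\varepsilon^2$. Also $\varepsilon^2/\sigma^2\le2(\varepsilon/r)^2\log(r^2/\varepsilon^2)\le1$, so $f(\varepsilon)\ge\varepsilon^2/2$. Every pair in $F$ thus has $\|\theta-\theta'\|^2A(\theta,\theta')\ge\varepsilon^2/4$. Lemma \ref{lem:two}(ii) gives $\Rr\ge\varepsilon^2/32$.

\subsubsection*{Step 2. A Consequence of Convexity}
For the upper bound, fix $\varepsilon>\varepsilon_*$ and put $h=224\varepsilon$. We claim that for $\lambda\ge1$,
\begin{align}\label{eq:inflate}
M(\lambda h,h)\ge2\quad\Longrightarrow\quad M(7\lambda\varepsilon,\varepsilon)\ge4M(\lambda h,h).
\end{align}
Let $F$ attain $M(\lambda h,h)$, and pick distinct $x_0,x_1\in F$. The $4|F|$ points
\[
x_0+\frac{4\varepsilon}{h}(x-x_0)+i\varepsilon\frac{x_1-x_0}{\|x_1-x_0\|},\qquad x\in F,\quad i\in\{0,1,2,3\},
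\]
are convex combinations of $x_0,x,x_1$. Their distances lie in $[\varepsilon,4\lambda\varepsilon+3\varepsilon]$, which proves \eqref{eq:inflate}.

\subsubsection*{Step 3. Coloring a Net}
Take a maximal $h$-separated subset of $\Theta$ as the codebook. Call distinct codewords $x,y$ \emph{close} if $M(2\|x-y\|,h)\le k/2$, and \emph{far} otherwise. Each $x$ has at most $k/2$ close neighbors. Indeed, if the most distant of them is at distance $s$, they form an $h$-separated set of diameter at most $2s$. A greedy assignment therefore gives a $k$-coloring in which close codewords have different colors.

Among all such colorings, choose one that minimizes the sum of
\[
W(x,y)=\|x-y\|^2\exp\big(-\|x-y\|^2/(32\sigma^2)\big)
\]
over pairs of equal color. We argue by recoloring one point, as in \cite{lovasz}. At least $k/2$ colors are unused by the close neighbors of $x$, and giving $x$ any of them cannot decrease the sum. Averaging over these colors shows that, for every $x$,
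\begin{align}\label{eq:switch}
\sum_{y\text{ of the color of }x}W(x,y)\le\frac2k\sum_{y\text{ far from }x}W(x,y).
\end{align}

Split the right side into shells $2^ih\le\|x-y\|<2^{i+1}h$, $i\ge0$. Put $M_i=M(2^{i+2}h,h)$ and $r_i=28\cdot2^i\varepsilon=2^ih/8$. Shell $i$ contains at most $M_i$ codewords, at distances between $8r_i$ and $16r_i$ from $x$. If it contains a far codeword, then $M_i\ge2$ and $M_i>k/2$. By \eqref{eq:inflate}, $M(r_i,\varepsilon)\ge4M_i>2k$. Since $\varepsilon$ is not critical,
\[
e^{r_i^2/\sigma^2}>\frac{M(r_i,\varepsilon)\,r_i^2}{k\varepsilon^2}\ge\frac{4M_ir_i^2}{k\varepsilon^2}\ge\frac{2r_i^2}{\varepsilon^2}.
\]
The contribution of this shell to \eqref{eq:switch} is therefore at most
\[
\frac2k\,M_i\cdot256r_i^2\,e^{-2r_i^2/\sigma^2}\le128\,\varepsilon^2e^{-r_i^2/\sigma^2}\le4^{-i}\varepsilon^2.
\]
Hence the left side of \eqref{eq:switch} is at most $2\varepsilon^2$.

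\subsubsection*{Step 4. Bounding the Risk}
The helper sends the color of a codeword $x$ with $\|x-\theta\|\le h$. The statistician outputs the codeword $\hat\theta$ of that color with the largest likelihood. Suppose $s=\|x-y\|\ge4h$. The probability that $y$ has likelihood at least that of $x$ is
\[
\mathbb P\big(\sigma\langle\xi,y-x\rangle\ge s^2/2-\langle\theta-x,y-x\rangle\big)\le\exp\Big(-\frac{(s/2-h)^2}{2\sigma^2}\Big)\le\exp\Big(-\frac{s^2}{32\sigma^2}\Big).
\]
By Step 3, $\E_\theta\|\hat\theta-x\|^2\le16h^2+2\varepsilon^2$. Thus $\Rd\le34h^2+4\varepsilon^2$, and we let $\varepsilon\downarrow\varepsilon_*$.\qed

\begin{proof}[Proof of Corollary \ref{cor:ball}]
Let $r^2=\min\{L^2,\sigma^2(d+(\log k)/d)\}$ and $\varepsilon=rk^{-1/d}/6$. A maximal $\varepsilon$-separated subset of a ball of radius $r/2$ shows that $M(r,\varepsilon)\ge(r/(2\varepsilon))^d=3^dk$. So \eqref{eq:critical} holds, which gives the lower bound.

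Conversely, let $\varepsilon$ and $r$ be any pair satisfying \eqref{eq:critical}. A volume comparison gives
\[
k\le M(r,\varepsilon)\le\big(3\min\{r,2L\}/\varepsilon\big)^d.
\]
Thus $\varepsilon\le6Lk^{-1/d}$, and $3r/\varepsilon=uk^{1/d}$ for some $u\ge1$. The second part of \eqref{eq:critical} now yields
\[
\varepsilon^2k^{2/d}=\frac{9r^2}{u^2}\le\frac{9\sigma^2}{u^2}\Big((d+2)\log u+\frac2d\log k\Big)\le18\sigma^2\Big(d+\frac{\log k}d\Big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:lower} (Local Lower Bound)}\label{app:lower}

It suffices to prove the bounds with $1-O(\eta)$ in place of $1-\eta$, for small $\eta$. We use \eqref{eq:local} and \eqref{eq:global}. All $o(\cdot)$ terms refer to $k\to\infty$ and $(\log k)/n\to0$, and are uniform over schemes. Put
\[
D^2=\frac{16(1-\eta)\log k}{dn},\qquad\varepsilon^2=D^2k^{-2/d}=\frac{16(1-\eta)}{d}\psi_{n,k},
\]
and let $Q$ have side $tD$. By Lemma \ref{lem:geom}(i), we can fix $t$ so large that every subset of $Q$ that is $D$-separated in $\|\cdot\|_{\theta_0}$ has at most $(1+\eta)\nu_dJ_0^{d/2}t^d$ points. Let $N=\lfloor k(1+\eta)\nu_dJ_0^{d/2}t^d\rfloor$, so that
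\begin{align}\label{eq:scale}
(tD)^2N^{-2/d}\ge(1-O(\eta))\frac{16}{d\,\nu_d^{2/d}J_0}\psi_{n,k}.
\end{align}
Fix a constant $K\ge1$ and a scheme $(g,\phi)$, and let $Q_K=\{\theta\in Q:\mathcal R(\theta)\le K\varepsilon^2\}$.

\subsubsection*{Step 1. Excluding Intermediate Distances}
Suppose that $\theta,\theta'\in Q_K$ have the same message and $\|\theta-\theta'\|_{\theta_0}<D$. We claim that
\begin{align}\label{eq:gap}
\|\theta-\theta'\|\le3\sqrt K\,\varepsilon.
\end{align}
By Lemma \ref{lem:two}(i),
\begin{align}\label{eq:twopoint}
\|\theta-\theta'\|^2A(\theta,\theta')\le4K\varepsilon^2.
\end{align}
By \eqref{eq:local}, $nH^2(\theta,\theta')/2\le(1+o(1))nD^2/8$. Lemma \ref{lem:mod} then gives $A(\theta,\theta')\ge k^{-2(1-\eta)/d-o(1)}$. Inserting this in \eqref{eq:twopoint}, we get
\[
n\|\theta-\theta'\|^2\le4K\,nD^2\,k^{-2\eta/d+o(1)}=o(1).
\]
Now \eqref{eq:standard} and \eqref{eq:global} show that $A(\theta,\theta')\ge1/2$. A second use of \eqref{eq:twopoint} proves \eqref{eq:gap}.

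\subsubsection*{Step 2. Extracting a Quantizer}
For each message $m$, let $Z_m$ be a maximal subset of $Q_K\cap g^{-1}(m)$ that is $D$-separated in $\|\cdot\|_{\theta_0}$. These sets have at most $N$ points in total. For $z\in Z_m$, let $\Pi_z$ be the projection onto the closed Euclidean ball of radius $3\sqrt K\varepsilon$ about $z$. Define
\[
T_z=\Pi_z\big(\phi(m,X^n)\big),\qquad c_z=\E_z T_z,
\]
and let $\mathcal C$ be the set of all points $c_z$.

Take $\theta\in Q_K$ with message $m$. By maximality and \eqref{eq:gap}, $\theta$ lies in the ball about some $z\in Z_m$. Projecting onto this ball does not increase the distance to $\theta$. Hence
\begin{align}
\dist(\theta,\mathcal C)&\le\|\theta-\E_\theta T_z\|+\|\E_\theta T_z-\E_zT_z\|\nonumber\\
&\le\sqrt{\mathcal R(\theta)}+6\sqrt K\varepsilon\,\big(1-A(\theta,z)\big)\nonumber\\
&\le\sqrt{\mathcal R(\theta)}+o(\varepsilon).\label{eq:extract}
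\end{align}
The last step uses \eqref{eq:standard}, \eqref{eq:global} and $n\varepsilon^2\to0$.

\subsubsection*{Step 3. Applying the Quantization Bounds}
Choose a constant $K_0\ge1$ such that $K_0\varepsilon^2$ exceeds both right sides in the theorem. In each inequality we may assume that the left side is at most $K_0\varepsilon^2$.

For the first inequality, take $K=K_0$, so that $Q_K=Q$. Lemma \ref{lem:geom}(ii) and \eqref{eq:extract} give
\[
(\alpha_d-o(1))(tD)^2N^{-2/d}\le\sup_{\theta\in Q}\dist(\theta,\mathcal C)^2\le\sup_{\theta\in Q}\mathcal R(\theta)+o(\varepsilon^2).
\]
The claim follows from \eqref{eq:scale}.

For the second inequality, let $\bar{\mathcal R}$ be the average risk on $Q$. By Markov's inequality, $\vol(Q\setminus Q_K)\le(K_0/K)\vol(Q)$. Add to $\mathcal C$ a regular grid of at most $\eta N$ points, so that all of $Q$ is within distance $C'\varepsilon$ of the enlarged set. Here $C'$ does not depend on $K$, $n$ or $k$. Use \eqref{eq:extract} on $Q_K$ and the grid on its complement. Lemma \ref{lem:geom}(ii) gives
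\[
(\beta_d-o(1))(tD)^2\big((1+\eta)N\big)^{-2/d}\le\bar{\mathcal R}+o(\varepsilon^2)+\frac{K_0}{K}(C'\varepsilon)^2.
\]
Choose $K$ so large that the last term is at most $\eta\varepsilon^2$, and apply \eqref{eq:scale}.\qed

\section{Technical Lemmas}

\begin{lem}[Packing, covering and quantization; see \cite{rogers} and {\cite[Sections 6 and 10]{gl}}]\label{lem:geom}
\leavevmode
\begin{itemize}
\item[(i)] Let $E\subset\R^d$ be a parallelotope. The largest $1$-separated subset of $tE$ has $(\nu_d+o(1))t^d\vol(E)$ points as $t\to\infty$. Moreover, $E$ itself contains a $1$-separated set of at least $\nu_d\vol(E)$ points.
\item[(ii)] As $N\to\infty$, with minima over sets $S\subset[0,1]^d$ of at most $N$ points,
\[
N^{2/d}\min_S\max_{u\in[0,1]^d}\dist(u,S)^2\to\alpha_d,\qquad
N^{2/d}\min_S\int_{[0,1]^d}\dist(u,S)^2\,du\to\beta_d>0.
\]
\end{itemize}
\end{lem}
The second assertion of (i) follows by averaging over translates of periodic packings whose densities approach $\delta_d$.

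\begin{lem}[Parameters with the same message]\label{lem:two}
\leavevmode
\begin{itemize}
\item[(i)] If a deterministic scheme has $g(\theta)=g(\theta')$, then $\mathcal R(\theta)+\mathcal R(\theta')\ge\frac12\|\theta-\theta'\|^2A(\theta,\theta')$.
\item[(ii)] Let $F\subset\Theta$ be finite with $|F|\ge2k$. If $\|\theta-\theta'\|^2A(\theta,\theta')\ge\tau$ for all distinct $\theta,\theta'\in F$, then $\Rr\ge\tau/8$.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) is Le Cam's two-point argument. The same function $T$ of the data is used at both points, and $\|T-\theta\|^2+\|T-\theta'\|^2\ge\frac12\|\theta-\theta'\|^2$. Integrate this against the minimum of the two densities.

For (ii), fix the shared variable and pair up points of $F$ with equal messages. At most $k$ points are left over, so there are at least $|F|/4$ disjoint pairs. By (i), the average risk over $F$ is at least $\tau/8$. Now average over the shared variable.
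\end{proof}

\begin{lem}[Moderate deviations]\label{lem:mod}
Let Assumption \ref{ass:reg} hold and let $\theta_0$ be an interior point. As $\theta,\theta'\to\theta_0$, uniformly in $n$,
\[
-\log A(\theta,\theta')\le(1+o(1))\frac{nH^2}{2}+2\sqrt n\,H,\qquad H=H(\theta,\theta').
\]
\end{lem}
\begin{proof}
Put $u=\sqrt{p_\theta}$, $v=\sqrt{p_{\theta'}}$ and $\rho=\int uv=1-H^2/2$. Let $s=\log(v/u)$, and let $\E_*$ denote expectation for i.i.d.\ samples with density $uv/\rho$. By Jensen's inequality,
\begin{align}\label{eq:jensen}
A(\theta,\theta')=\rho^n\,\E_*\exp\Big(-\Big|\sum_{i=1}^ns(X_i)\Big|\Big)\ge\rho^n\exp\Big(-n|\E_*s|-\sqrt{n\,\E_*s^2}\Big).
\end{align}
Since $uvs^2\le(v-u)^2$, we have $\E_*s^2\le H^2/\rho$. It remains to show that $\E_*s=o(H^2)$.

Let $\zeta=(v-u)/(v+u)$, with $0/0=0$. Where $uv>0$, we have $\zeta=\tanh(s/2)$ and $2uvs=(v^2-u^2)\,s/\sinh s$. The inequality $|s|\ge2|\tanh(s/2)|$ gives $0\le1-s/\sinh s\le\zeta^2$. Reading $uvs$ as $0$ where $uv=0$, and using $\int(v^2-u^2)=0$, we obtain
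\[
2\rho\,|\E_*s|=\Big|\int\big(2uvs-(v^2-u^2)\big)\Big|\le\int|v^2-u^2|\,\zeta^2=\int(v-u)^2|\zeta|.
\]
Take any sequence of distinct pairs $\theta,\theta'\to\theta_0$. Along a subsequence, $(v-u)/\|\theta'-\theta\|$ converges in $L^2$ to a directional derivative $f$ of $\sqrt{p_\theta}$ at $\theta_0$, and $u,v\to\sqrt{p_{\theta_0}}$ almost everywhere. Then $\zeta\to0$ almost everywhere on $\{p_{\theta_0}>0\}$. On $\{p_{\theta_0}=0\}$, both $f$ and $-f$ are limits of nonnegative difference quotients, because $\theta_0$ is interior. So $f=0$ there. Since $|\zeta|\le1$, dominated convergence gives $\int(v-u)^2|\zeta|=o(\|\theta-\theta'\|^2)=o(H^2)$. The lemma follows from \eqref{eq:jensen}.
\end{proof}

The next lemma is a variant of Birg\'e's robust tests \cite{birge13}. We include a proof because we need the leading constant in the exponent.

\begin{lem}[Robust tests]\label{lem:test}
Let $0<\eta<1/8$ and $x,y\in\Theta$. Put $u=\sqrt{p_x}$, $v=\sqrt{p_y}$ and
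\[
\varphi=\frac{\eta u+(1-\eta)v}{(1-\eta)u+\eta v},
\]
with $\varphi=1$ where $u=v=0$. Say that $y$ beats $x$ if $\prod_i\varphi(X_i)\ge1$. Then at least one of $x,y$ beats the other. If $H(\theta,x)\le\eta H(x,y)$, then
\[
\mathbb P_\theta(y\text{ beats }x)\le\exp\big(-(1-8\eta)nH^2(x,y)/2\big).
\]
\end{lem}
\begin{proof}
Exchanging $x$ and $y$ replaces $\varphi$ by $1/\varphi$, which proves the first claim. Write $H=H(x,y)$, $f=\sqrt{p_\theta}-u$ and $m=(1-\eta)u+\eta v$. Where $m>0$,
\[
\varphi-1=(1-2\eta)\frac{v-u}{m},\qquad\frac{u^2}m=u-\eta\,\frac{u(v-u)}m.
\]
Hence $\int u^2(\varphi-1)\le(1-2\eta)\int u(v-u)=-(1-2\eta)H^2/2$. Also $|u(\varphi-1)|\le|v-u|$, $\varphi-1\le1/\eta$ and $\|f\|_{L^2}\le\eta H$. Expanding $p_\theta=(u+f)^2$ gives
\[
\E_\theta\varphi(X_1)-1\le-(1-2\eta)\frac{H^2}2+2\eta H^2+\eta H^2=-(1-8\eta)\frac{H^2}{2}.
\]
Apply Markov's inequality to $\prod_i\varphi(X_i)$.
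\end{proof}

\begin{lem}[Selection by tests \cite{birge06}]\label{lem:tour}
In Algorithm \ref{alg}, $\|\hat\theta-x\|\le T(x)$. Consequently, for every $s\ge0$,
\[
\E_\theta\|\hat\theta-x\|^2\le s^2+\sum_{y\in\mathcal Y:\,\|x-y\|>s}\|x-y\|^2\,\mathbb P_\theta(y\text{ beats }x).
\]
\end{lem}
\begin{proof}
Suppose $\hat\theta\ne x$. If $\hat\theta$ beats $x$, the first claim holds by the definition of $T(x)$. Otherwise $x$ beats $\hat\theta$, so $\|\hat\theta-x\|\le T(\hat\theta)\le T(x)$. The second claim follows by bounding the maximum in $T(x)^2$ by a sum.
\end{proof}

\end{document}
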